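\documentclass[12pt,reqno]{amsart}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Sum-full sets of reals have four elements to spare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
Let $A$ be a set of $n\ge7$ real numbers with $A\seq A+A$. We show that $A$
has a nonempty zero-sum subset of size at most $n-4$, and that this is best
possible for every $n\ge 7$; thus, the bound $n/2$ proposed by Banakh and
Ravsky is false. We also extend the zero-sum theorem of Lev, Nagy, and Pach,
in a sharp form, to any number of summands, and show that it fails in
non-abelian groups.
\end{abstract}

\maketitle

\section{Introduction: Sum-full sets and short zero sums}

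We say that a subset $A$ of an abelian group is \emph{sum-full} if
$A\seq A+A$. Answering a question asked for the reals by Gjergji
Zaimi~\cite{b:z} in 2010, Lev, Nagy, and Pach~\cite{b:lnp} proved that any
finite, nonempty, sum-full set $A$ has a nonempty subset whose elements add
up to $0$. Writing $z(A)$ for the smallest size of such a subset, we thus
have $z(A)\le|A|$.

As Taras Banakh and Alex Ravsky~\cite{b:br} have observed, equality holds for
the powers of $2$ modulo $2^n-1$. For the reals, they constructed sum-full
sets of every even size with $z(A)=|A|/2$, proved that $z(A)\le|A|/2$
whenever $2\le|A|\le7$, and asked:
\begin{center}\emph{
Is $z(A)\le|A|/2$ for every finite, sum-full set $A\seq\R$ with $|A|\ge2$?}
\end{center}
We are not aware of any further progress on this question. Our main result
determines the optimal bound.

\begin{theorem}\label{t:main}
Let $n\ge7$. If $A$ is an $n$-element sum-full subset of a torsion-free
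abelian group, then $z(A)\le n-4$. Equality is attained by an $n$-element
sum-full set of integers.
\end{theorem}

Together with the results of~\cite{b:br} just quoted, and the sets
$\{0,\pm1\}$ and $\{\pm1,\pm2,3\}$, this shows that for every $n\ge2$ the
largest value of $z(A)$ over all $n$-element sum-full sets of reals is exactly
  $$ \max\{\lfloor n/2\rfloor,\,n-4\}. $$
The answer to the question is therefore negative for each $n\ge9$. A smallest
counterexample is $\{1,2,4,8,9,17,-16,-24,-32\}$.

The first step of the proof works in any abelian group, and it extends the
theorem of~\cite{b:lnp} to an arbitrary number of summands.

\begin{theorem}\label{t:many}
Let $A$ be a finite, nonempty subset of an abelian group, and let a positive
integer $m(a)$ be assigned to each $a\in A$. Suppose that every element of
$A$ can be written as $b_1+\dotsb+b_k$ with $k\ge2$, $b_1,\dotsc,b_k\in A$,
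and
  $$ \frac1{m(b_1)+1}+\dotsb+\frac1{m(b_k)+1}\le1. $$
Then there are integers $0\le\lambda(a)\le m(a)$, not all equal to $0$, with
$\sum_{a\in A}\lambda(a)a=0$.

In particular, if every element of $A$ is a sum of $h\ge2$ elements of $A$,
then $A$ has a nontrivial zero sum in which each element is used at most
$h-1$ times.
\end{theorem}

The case $h=2$ is the theorem of Lev, Nagy, and Pach. For no $h$ can the
bound $h-1$ be lowered, even in the integers. To see this, let $M:=h^2-h-1$
and
  $$ A:=\{1,h\}\cup\{-t\colon t\in\Z,\ M\le t\le hM+h-2\}. $$
Every element of $A$ is a sum of $h$ elements of $A$: we have $h=h\cdot1$ and
$1=(h-1)h-M$, while $-t$ equals $(h-1)\cdot1-(t+h-1)$ if $t<hM$, and
$(h-1)(-M)-(t-(h-1)M)$ otherwise. Yet the positive elements, used at most
$h-2$ times each, add up to at most $(h-2)(h+1)<M$.

The idea of obtaining a zero sum by adding up some of the given
representations is due to Lev, Nagy, and Pach. They find these
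representations inductively, by eliminating a matrix column with a small sum.
We use a weighted, extremal version of their argument.

Let $(p_{ij})_{i,j\in V}$ be a square matrix with non-negative entries and
all row sums in $(0,1]$. For $S\seq V$ and $j\in V$, write
$p_S(j):=\sum_{i\in S}p_{ij}$. We call a nonempty set $S\seq V$
\emph{admissible} if for each $i\in S$ there is $j\in S$ with $p_{ij}>0$, and
$p_S(j)<1$ for all $j\notin S$. The set $V$ itself is admissible.

\begin{lemma}\label{l:main}
If $S$ is an inclusion-minimal admissible set, then $0<p_S(j)\le1$ for all
$j\in S$.
\end{lemma}

Theorem~\ref{t:many} follows at once. Fix a representation of each $a\in A$,
let $n_{ab}$ be the number of times that $b$ occurs in it, and apply the
lemma with $p_{ab}:=n_{ab}/(m(b)+1)$. If $S$ is a minimal admissible set, then
the integer $\sum_{a\in S}n_{ab}$ lies in $[1,m(b)+1]$ for $b\in S$, and in
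$[0,m(b)]$ for $b\notin S$. Hence
$\lambda(b):=\sum_{a\in S}n_{ab}-1_S(b)$ lies in $[0,m(b)]$. Adding the
representations of the elements of $S$ gives $\sum_b\lambda(b)b=0$, and
$\sum_b\lambda(b)\ge|S|>0$.

Finally, one may ask whether commutativity is needed; as far as we know, this
question was first raised by Banakh~\cite{b:b}. We show that it is.

\begin{theorem}\label{t:nonab}
There exist a group with an abelian subgroup of index $2$, and a $14$-element
subset $A$ of this group, such that $A\seq AA$, but no nonempty product of
pairwise distinct elements of $A$, taken in any order, is the identity.
\end{theorem}

Lemma~\ref{l:main} is proved in Section~\ref{s:lemma}. In
Section~\ref{s:good} we study the structure of a hypothetical counterexample
to Theorem~\ref{t:main}, and in Section~\ref{s:main} we complete the proof of
that theorem. Section~\ref{s:nonab} contains the construction for
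Theorem~\ref{t:nonab}.

\section{Proof of Lemma~\ref{l:main}}\label{s:lemma}

Consider the digraph on $S$ with an arc $i\to j$ whenever $p_{ij}>0$. Call a
vertex \emph{forced} if it has exactly one out-neighbor in $S$. All other
vertices have at least two.

Suppose that the arcs starting at the forced vertices contain a cycle
(possibly a loop). The vertex set of this cycle is admissible, and hence
equal to $S$. Every vertex then has exactly one in-neighbor, and the
assertion follows.

Otherwise, these arcs partition $S$ into trees, say $r$ of them, each
directed towards its root; the roots are the vertices which are not forced.
Call a vertex a \emph{leaf} if it has no forced in-neighbor. Every tree
contains a leaf. If $j$ is a leaf, then $S\stm\{j\}$ is nonempty and each of
its vertices has an out-neighbor in $S\stm\{j\}$. As this set is not
admissible, we must have $p_S(j)\ge1$.

On the other hand, all in-neighbors of the leaves are roots, so that the sum
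of $p_S(j)$ over all leaves $j$ is at most $r$. It follows that there are
exactly $r$ leaves, that $p_S(j)=1$ for each of them, and that every arc
starting at a root ends at a leaf. In particular, every tree is a path. Thus,
a vertex $j$ which is not a leaf has exactly one in-neighbor, whence
$0<p_S(j)\le1$. \qed

\section{Good sets and rainbow cycles}\label{s:good}

A finitely generated, torsion-free abelian group embeds into $\R$. To prove
the bound of Theorem~\ref{t:main}, we therefore assume for a contradiction
that $A\seq\R$ is sum-full with
  $$ |A|=n\ge7 \quad\text{and}\quad z(A)\ge n-3\ge4. $$
Then $0\notin A$, and we denote by $P$ and $N$ the sets of positive and
negative elements of $A$. Since $A$ can be replaced with $-A$, every
statement below has a counterpart with the signs reversed.

For each $a\in A$ fix a representation $a=b+c$ with $b,c\in A$, and draw the
two arcs $a\to b$ and $a\to c$, which are parallel if $b=c$. The \emph{label}
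of the arc $a\to b$ is the element $a-b=c$. Cycles are directed, and we
identify them with their vertex sets. The labels along a cycle add up to $0$.
As $z(A)\ge4$, every cycle has at least three vertices, and the labels of a
$3$-cycle are not pairwise distinct.

Every vertex has an out-neighbor of the same sign. A nonempty set with no arc
leaving it contains a cycle along with its labels, hence elements of both
signs, and hence both a positive and a negative cycle. This applies to $A$
itself; in particular, $|P|,|N|\ge3$.

For $U\seq A$ and $b\in A$, let $d_U(b)$ be the number of arcs from $U$ to
$b$. We call a nonempty set $U$ \emph{good} if
  $$ d_U(b)\in\{1,2\}\ \text{for all}\ b\in U, \qquad
     d_U(b)\le1\ \text{for all}\ b\notin U. $$
In this case, adding the representations of the elements of $U$ shows that
the elements $b$ with $d_U(b)-1_U(b)=1$ form a zero-sum set of size $|U|$.
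Notice also that the arcs leaving a good set $U$ end at distinct vertices,
and that their number equals the number of $b\in U$ with $d_U(b)=1$.

We use Lemma~\ref{l:main} with $p_{ab}$ equal to half the number of arcs from
$a$ to $b$. Thus, a nonempty set $S$ is admissible if each of its vertices
has an out-neighbor in $S$, and $d_S(b)\le1$ for all $b\notin S$. The lemma
says that minimal admissible sets are good. Consequently,
\begin{equation}\label{e:big}
  |A\stm U|\le3 \quad\text{whenever $U$ is good or admissible.}
\end{equation}
A cycle is \emph{rainbow} if its labels are pairwise distinct. Since $b$
occurs on a cycle $C$ as a label exactly $d_C(b)-1_C(b)$ times, a cycle is
rainbow if and only if it is good.

Let $C$ be a cycle in a good set $U$. The \emph{closure} of $C$ is obtained
from $C$ by repeatedly adding a new vertex which receives at least two arcs
from the current set, for as long as this is possible. All added vertices $b$
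lie in $U$ and satisfy $d_U(b)=2$, and the closure is good.

\begin{lemma}\label{l:two}
A good set $U$ does not contain two disjoint cycles, and at least one arc
leaves $U$.
\end{lemma}

\begin{proof}
Suppose that $B\seq U$ is disjoint from a cycle $C\seq U$, and that every
vertex of $B$ has an in-neighbor in $B$. Then the closure of $C$ avoids $B$,
as the first vertex $b\in B$ to be added would have $d_U(b)\ge3$. Hence, if
$C$ and $C'$ are disjoint cycles in $U$, then the closure of $C$ avoids $C'$,
and then the closure of $C'$ avoids that of $C$. By~\eqref{e:big} we get
$n\ge2(n-3)$, contradicting $n\ge7$. The second assertion follows, since a
set with no arc leaving it contains cycles of both signs.
\end{proof}

By a \emph{chain} with the \emph{top} $X$ and the \emph{bottom} $x$ we mean a
set $\{X,X/2,X/4,\dotsc,x\}\seq A$, possibly a singleton, in which every
element $a\ne x$ sends both its arcs to $a/2$.

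\begin{lemma}\label{l:structure}
An inclusion-minimal good set $U$ is a disjoint union of a cycle $C$ and a
possibly empty set $E$, called the \emph{tail} of $U$, with the following
properties.
\begin{itemize}
\item[(i)] The cycle $C$ is a disjoint union of $k\in\{1,2,3\}$ chains $F_i$
  with tops $X_i$ and bottoms $x_i$, where $x_i$ sends one arc to $X_{i+1}$
  (indices modulo $k$) and the other arc out of $C$.
\item[(ii)] There are no cycles in $E$ and no arcs from $E$ to $C$, and
  $d_U(b)=2$ for all $b\in E$.
\end{itemize}
\end{lemma}

\begin{proof}
Every vertex of $U$ has an in-neighbor in $U$, so $U$ contains a cycle. By
minimality, the closure of any such cycle is $U$. Hence, every vertex
$b\in U$ with $d_U(b)=1$ lies on all cycles in $U$. By Lemma~\ref{l:two}
there is such a vertex, say $u_0$.

Let $C$ be the set of vertices from which $u_0$ can be reached within $U$,
and let $E:=U\stm C$. Then (ii) holds. Since all cycles in $U$ pass through
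$u_0$, we can write $C=\{u_0,\dotsc,u_s\}$ so that all arcs within $C$
increase the index, except for the one entering $u_0$.

We claim that for $i<s$, all arcs from $u_i$ to $C$ end at $u_{i+1}$.
Assuming this for the smaller indices, all arcs from $U$ to $u_{i+1}$ start
at $u_i$. If there are two of them, we are done. If there is just one, then
$u_{i+1}$ lies on all cycles in $U$, whereas a second arc from $u_i$ to $C$
would give a cycle avoiding $u_{i+1}$. This proves the claim.

The only arc from $u_s$ to $C$ is the one entering $u_0$. Thus, $C$ is a
cycle in which every vertex either sends both arcs to its successor, or sends
one arc out of $C$. Cutting $C$ after each of the $k\ge1$ vertices of the
latter kind, we obtain the chains. Their tops are exactly the vertices
$b\in U$ with $d_U(b)=1$. Hence $k$ arcs leave $U$, and $k\le|A\stm U|\le3$.
\end{proof}

\begin{lemma}\label{l:mono}
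Neither $P$ nor $N$ contains a rainbow cycle.
\end{lemma}

\begin{proof}
Suppose that $C\seq P$ is a rainbow cycle. By~\eqref{e:big} and since
$|N|\ge3$, the set $C=P$ is a minimal good set (with an empty tail), and $N$
is a $3$-cycle $t\to r\to s\to t$, where $t=\min A$. Both summands of $t$ are
negative, and there are no shorter cycles; hence $t=2r$. Two of the labels
$r$, $r-s$, and $s-t$ coincide. As $s\ne0$ and $r<0<s-t$, we have
$r-s=s-t=:p\in P$, and therefore $N=\{-2p,-3p,-4p\}$. (This triple arises in
a similar way in~\cite{b:br}.)

By Lemma~\ref{l:structure}, the predecessor of $p$ on $C$ is either $2p$, or
$p+b$ with $b\in N$. In the former case $z(A)\le2$, and in the latter case
the predecessor is negative. Both are impossible.
\end{proof}

The next lemma deals with the situation where almost all negative elements
belong to one chain.

\begin{lemma}\label{l:chain}
Let $F\seq N$ be a chain with the top $X$ and the bottom $x$, and let the
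fixed representation of $x$ be $x=w+Y$, where $Y>0$ and $w\notin F$. Suppose
that $N$ has at most one element $w'$ outside $F\cup\{w\}$. Then $Y<|X|$.
Moreover,
\begin{itemize}
\item[(i)] if $w'$ does not exist, then $2Y<|X|$;
\item[(ii)] if $w'$ exists and $|w'|>|X|$, then $|w'|\le2|X|$, and every arc
  from $N$ to $P$ ends at $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Notice that $w<0$. Suppose first that $w$ has an out-neighbor in $F$. Let $u$
be such an out-neighbor with the smallest absolute value, and write $w=u+b$.
The cycle $u\to u/2\to\dotsb\to x\to w\to u$ has the labels
$u/2,\dotsc,x,Y,b$. By Lemma~\ref{l:mono} and the choice of $u$, we have
$b=Y$. Hence $2Y=x-u<|X|$ and $|w|<|X|$. If $|w'|>|X|$, then $w'=\min A$, so
both summands of $w'$ lie in $F\cup\{w\}$, and (ii) follows.

Suppose now that $w$ has no out-neighbor in $F$. Then $w'$ exists, and the
representation of $w$ is $w=w'+b$, where $b=w'$ or $b>0$. As there are no
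loops or $2$-cycles, all negative out-neighbors of $w'$ lie in $F$. Let $u$
be the one with the smallest absolute value, and write $w'=u+c$, where
$c\in F$ or $c>0$. The cycle $u\to\dotsb\to x\to w\to w'\to u$ has the labels
$u/2,\dotsc,x,Y,b,c$. By Lemma~\ref{l:mono}, two of $Y,b,c$ coincide. Also,
  $$ Y+b+c=x-u<|X|. $$
If $b=Y$, then $2Y<|X|-c\le2|X|$. If $c=Y$, then $Y<|u|$ since $w'<0$. If
$b=c$, then both are positive. In each case $Y<|X|$. Finally, if
$|w'|>|X|$, then $c\in F$, which implies $|w'|\le2|X|$ and $b=Y$. This
proves (ii).
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

We keep the assumptions and the notation of the previous section, and first
rule out minimal good sets which are cycles.

\begin{lemma}\label{l:tail}
Every minimal good set has a nonempty tail.
\end{lemma}

\begin{proof}
Suppose that $U=C$ in Lemma~\ref{l:structure}. Then $C$ is rainbow, and
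$x_i=X_{i+1}+w_i$ with pairwise distinct $w_i\in A\stm C$. By
Lemma~\ref{l:mono} there are chains of both signs, so that $k\in\{2,3\}$.

Let $k=2$ and, say, $X_1>0>X_2$. Then $w_1>0>w_2$, and $A$ has at most one
element outside $C\cup\{w_1,w_2\}$. Applying Lemma~\ref{l:chain} to $F_2$ we
get $X_1<|X_2|$, while applying it to $F_1$ with the signs reversed we get
$|X_2|<X_1$.

Let $k=3$, so that $A=C\cup\{w_1,w_2,w_3\}$. We can assume that
$X_1,X_2>0>X_3$. Then $w_2=x_2+|X_3|>0$ and $w_3<0$, and Lemma~\ref{l:chain}
applies to $F_3$ with $w=w_3$ and $Y=X_1$. It gives
  $$ X_1<|X_3|<w_2. $$
If $w_1>0$, then all positive elements other than $w_2$ are at most $X_1$,
because $X_2+w_1=x_1$. This yields $w_2\le2X_1$, contradicting
Lemma~\ref{l:chain}\,(i). Thus $w_1<0$, and $P=F_1\cup F_2\cup\{w_2\}$.

Let $u$ be the last out-neighbor of $w_2$ on the path from $X_1$ to $x_2$
along $C$, and write $w_2=u+b$. Consider the positive cycle
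$u\to\dotsb\to x_2\to w_2\to u$. Its labels are $b$, $X_3$, some distinct
vertices following $u$ on the path, and, if $u\in F_1$, the element $w_1$. By
Lemma~\ref{l:mono} and the choice of $u$, either $b=X_3$, or $u\in F_1$ and
$b=w_1$. In both cases $b<0$, whence $u>w_2>X_1$. Therefore $u\in F_2$ and
$b=X_3$; that is,
  $$ u=x_2+2|X_3|. $$
As a result, $|w_1|=X_2-x_1>2|X_3|-X_1>|X_3|$. By Lemma~\ref{l:chain}\,(ii)
we have $|w_1|\le2|X_3|$, and the only arc leaving $F_1\cup N$ is
$x_1\to X_2$. The set $F_1\cup N$ is thus admissible. Its complement is
$F_2\cup\{w_2\}$, so $|F_2|\le2$ by~\eqref{e:big}. Since $u\ne x_2$, we get
$X_2=u=2x_2=4|X_3|$. Hence $|w_1|=X_2-x_1>3|X_3|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $S$ be an admissible set of the smallest possible size. It is good, and
so it contains a minimal good set $U$. The tail of $U$ is nonempty and
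acyclic, and therefore has a vertex with no out-neighbor in $U$. Thus
$U\ne S$, which along with~\eqref{e:big} and Lemma~\ref{l:two} shows that
$|A\stm S|\in\{1,2\}$. We will use the following observation:
\begin{itemize}
\item[($\ast$)] if $b\in S$ and $d_S(b)=1$, then the in-neighbor of $b$ in
  $S$ sends its other arc out of $S$.
\end{itemize}
Indeed, otherwise $S\stm\{b\}$ would be admissible.

\smallskip\noindent\emph{Case 1: $|A\stm S|=2$.}
In this case $S=U\cup\{y\}$ for some $y\notin U$. We use the notation of
Lemma~\ref{l:structure} for $U$. Let $L\in E$ be a vertex with no in-neighbor
in $E$. It receives arcs from two distinct bottoms, and we can assume that
these are $x_1$ and $x_2$. By ($\ast$), the two tops following $x_1$ and
$x_2$ receive two arcs from $S$ each; hence, they are the two out-neighbors
of $y$. If $k=3$, then $d_S(X_1)=1$, so the second arc from $x_3$ leaves $S$.

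Thus, the only arcs from $C$ to $E$ are the two arcs entering $L$. List the
vertices of $E$ so that all arcs within $E$ go forward. Since $d_U(b)=2$ on
$E$, we see inductively that each vertex after $L$ receives both arcs of the
previous one. Consequently, $E$ is a chain with the top $L$. Its bottom $\ell$
has an out-neighbor in $S$ but none in $U$, so that $\ell=y+w$, where
$A\stm S=\{w,w'\}$.

Suppose that $k=2$, so that
  $$ x_1=X_2+L,\quad x_2=X_1+L,\quad y=X_1+X_2,\quad \ell=y+w. $$
We can assume that $L<0$. If both $X_1$ and $X_2$ are negative, then
$P\seq\{w,w'\}$, which is impossible. If one of them is positive, then the
first two equalities show that both exceed $|L|$. Hence $y>|L|$, contrary to
Lemma~\ref{l:chain} applied to the chain $E$.

Suppose that $k=3$, so that
\begin{gather*}
  x_1=X_2+L,\quad x_2=X_3+L,\quad x_3=X_1+w', \\
  y=X_2+X_3,\quad \ell=y+w.
\end{gather*}
The set $S\stm F_1$ is good: each of $X_2,X_3,L,y$ receives an arc from it,
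and the three arcs leaving it end at $X_1$, $w$, and $w'$. By~\eqref{e:big}
we have $|F_1|=1$; that is, $x_1=X_1$. The five equalities are now symmetric
under the exchange of $(E,y,w)$ and $(F_3,X_1,w')$. We can assume that
$x_2>0$ and then, by this symmetry, that $X_3>0$. If $L>0$, then
$N\seq\{w,w'\}$, which is impossible. Thus $L<0$ and $y>X_3>|L|$. We have
$N\seq E\cup\{w,X_1,w'\}$, and at most one of $X_1$ and $w'$ is negative since
$x_3>0$. Again, this contradicts Lemma~\ref{l:chain} applied to $E$.

\smallskip\noindent\emph{Case 2: $A\stm S=\{w\}$.}
By Lemma~\ref{l:two}, exactly one arc leaves $S$, say $v\to w$. Write
$v=y+w$. There is exactly one vertex of $S$ receiving a single arc from $S$,
and by ($\ast$) it is $y$.

We claim that $y$ is an out-neighbor of $w$. If not, then $v\to y$ is the
only arc entering $y$, and $S':=A\stm\{y\}$ is also an admissible set of the
smallest size. Applying the previous paragraph to $S'$, we get
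$d_{S'}(b)=2=d_S(b)$ for all $b\notin\{y,w\}$. Hence $y$ and $w$ have the same
summands, which is absurd as $y\ne w$. Thus, the representation of $w$ is
$w=y+c$ with some $c\in S$. It follows that
  $$ d_A(w)=1,\quad d_A(c)=3,\quad\text{and}\quad
     d_A(b)=2\ \text{for all other}\ b\in A. $$

We can assume that $w<0$. Let $C^+\seq S$ be a positive cycle, and let $C^-$
be a shortest negative cycle. By Lemma~\ref{l:two}, $C^-$ is not contained in
$S$, so it passes through the arc $v\to w$. It avoids $y$, for otherwise the
arc $v\to y$ would shorten it. Hence it passes through the arc $w\to c$, and
$c<0$.

Run the closure process starting from $C^+$, but never add the vertex $c$,
and let $Q\seq S$ be the resulting set. Every vertex of $C^-\cup\{y\}$ other
than $c$ receives at most two arcs in total, at least one of them from $C^-$.
Therefore $Q$ avoids $C^-\cup\{y\}$, a set of size at least four.
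By~\eqref{e:big}, $Q$ is not good, and so it is not the closure of $C^+$.
This means that $d_Q(c)=2$.

The set $W:=A\stm Q$ is now good. Indeed, $d_W(c)=d_W(w)=1$, while for any
other vertex $b$, the quantity $d_W(b)=2-d_Q(b)$ is at most $1$ if $b\in Q$,
and is $1$ or $2$ if $b\in W$. By~\eqref{e:big}, $Q=C^+$ is a $3$-cycle and
$W$ is a minimal good set. Two arcs of $C^+$ have the label $c$, whence
  $$ Q=\{t,\,t+|c|,\,t+2|c|\}\quad\text{with}\ t>0. $$
Apply Lemma~\ref{l:structure} to $W$. The cycle of $W$ is $C^-$, so $y$ lies
in the tail. The tail is acyclic, and the arcs leaving it end at distinct
elements of $Q$. Expanding $y$ repeatedly by the fixed representations, we
thus write it as a sum of elements of $Q$, at least two of which are
distinct. Hence $y>|c|$ and $w=y+c>0$. This contradiction completes the proof
of the bound $z(A)\le n-4$.

\smallskip\noindent\emph{Sharpness.}
Given $n\ge7$, let $q:=2^{n-6}$ and
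  $$ A:=\{1,2,4,\dotsc,q\}\cup\{q+1,\,2q+1,\,-2q,\,-3q,\,-4q\}. $$
This set has $n$ elements. It is sum-full: each of $2,4,\dotsc,q$, and $-4q$
is twice another element, each of $q+1$, $2q+1$, $-2q$, and $-3q$ is the sum
of $q$ and another element, and $1=(2q+1)-2q$.

Let $Z\seq A$ be a nonempty zero-sum subset. It contains a negative element,
so the sum of its positive elements is a multiple of $q$ which is at least
$2q$. Since $1+2+\dotsb+q<2q$, the set $Z$ contains $j\in\{1,2\}$ of the
elements $q+1$ and $2q+1$. Reducing modulo $q$, we see that the elements of
$Z\cap\{1,2,4,\dotsc,q/2\}$ add up to $q-j$. By the uniqueness of the binary
expansion, there are $n-5-j$ of them. Hence $|Z|\ge1+j+(n-5-j)=n-4$.
\end{proof}

Banakh and Ravsky also asked whether their examples, which have equally many
elements of each sign, are up to a dilation the only sum-full sets of reals
with $z(A)=|A|/2\ge2$. The set just constructed with $n=8$ shows that they
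are not.

\section{The non-abelian groups}\label{s:nonab}

\begin{proof}[Proof of Theorem~\ref{t:nonab}]
Let $G$ be the group of all invertible diagonal and anti-diagonal $2\times2$
matrices over $\Q$. The diagonal matrices form an abelian subgroup of index
$2$. Let
  $$ u:=\begin{pmatrix}0&3\\1&0\end{pmatrix},\qquad
     g:=\begin{pmatrix}2&0\\0&1\end{pmatrix},\qquad v:=u^{-1}g, $$
write $u_i:=ug^{-2i}$ and $v_i:=g^{-2i}v$, and define
  $$ A:=\{u_0,u_1,u_2,u_3,\ v_0,v_1,v_2,v_3,\
           g,g^2,g^{-6},g^{-8},g^{-10},g^{-12}\}. $$
We have $\det u_i=-3\cdot2^{-2i}$, $\det v_i=-2^{1-2i}/3$, and $\det g=2$, so
these $14$ elements are distinct. The inclusion $A\seq AA$ follows from
\begin{gather*}
  u_i=u_{i+1}g^2,\quad v_i=g^2v_{i+1}\quad(i=0,1,2),\qquad
  u_3=u_0g^{-6},\quad v_3=g^{-6}v_0, \\
  g=u_0v_0,\quad g^2=gg,\quad g^{-12}=g^{-6}g^{-6},\quad
  g^{-j}=g^{-j-2}g^2\quad(j=6,8,10).
\end{gather*}

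Suppose that a nonempty product of distinct elements of $A$ is the identity.
Considering the exponent of $3$ in the determinant, we see that it has the
same number, say $r$, of the factors $u_i$ and of the factors $v_i$. The
exponent of $2$ in the determinant is then at most
  $$ 3+r-4(0+1+\dotsb+(r-1))=3+r-2r(r-1), $$
and this bound drops by at least $6$ if a negative power of $g$ is among the
factors. The bound equals $3$, $4$, and $1$ for $r=0,1,2$, respectively, and
it is negative for $r\ge3$. Hence $r\le2$, no factor is a negative power of
$g$, and consequently $r\ne0$.

If $r=2$, then the exponent of $2$ vanishes only if the factors are
$u_0,u_1,v_0,v_1$, and $g^2$. Let $H$ be the normal subgroup of $G$ formed by
the diagonal matrices whose diagonal entries are powers of $4$. We have
$g^2\in H$ and $uuvv=ugu^{-1}g=\diag(2,2)\notin H$. Therefore, the factors
$u_i$ and $v_i$ alternate in the cyclic order. The same is trivially true if
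$r=1$.

After a cyclic shift, our product thus takes the form
  $$ \prod_{j=1}^r ug^{\alpha_j}vg^{\beta_j} $$
with integers $\alpha_j$ and $\beta_j$. Here $\beta_j\ge0$, since only the
factors $g$ and $g^2$ can contribute to $\beta_j$. In view of
$ug^\alpha v=\diag(2,2^\alpha)$, the upper left entry of the product is
$2^{r+\beta_1+\dotsb+\beta_r}>1$, a contradiction.
\end{proof}

The factorizations above use no relation other than $g=uv$. Hence, the same
$14$ words give a counterexample in the free group on $u$ and $v$. Reducing
the matrices modulo a large prime gives one in a finite group.

\end{document}
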